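\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ad}{\mathrm{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\title{Controlled cycles, and generators for $KK$-theory and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
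We show that no countable family of objects generates Kasparov's category. Precisely, for each separable $C^*$-algebra $B$ there is a separable $C^*$-algebra $N$ that satisfies $KK_*(B,N)=0$ but is not $KK$-equivalent to zero. We also show that equivariant $E$-theory is not generated by its compact objects if the group contains, for example, $Sp_4(\Z)$. For these groups this confirms an expectation of Bunke and Duenzinger.

Both proofs use cycles that satisfy finitely many relations up to a fixed error, as in the controlled $KK$-theory of Willett and Yu. An appendix answers another question of Bunke and Duenzinger: $E$-theory is not rigid.
\end{abstract}

\tableofcontents

\section{Introduction}

Kasparov's groups $KK(A,B)$ are the morphism groups of a triangulated category whose objects are the separable $C^*$-algebras \cite{MN}. There are similar categories for $E$-theory, and for the equivariant versions of both theories. The best understood part of $KK$ is the bootstrap class of Rosenberg and Schochet \cite{RS}, which is built from the single compact object $\C$. Skandalis \cite{Sk88} showed that this is a proper subcategory. One may still hope that a longer list of test objects does for the whole category what $\C$ does for the bootstrap class. In other words, one may ask whether these categories are \emph{compactly generated}.

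The purpose of this paper is to give a negative answer in two settings: countable families of generators for $KK$, and arbitrary families of compact generators for equivariant $E$-theory.

The method comes from work of Willett and Yu \cite{WY}, which is not itself concerned with generators. They replace Kasparov cycles by \emph{controlled} cycles, which satisfy the defining relations only on a finite set $X$ and only up to an error $\epsilon$. They then recover $KK$-theory by joining controlled cycles and homotopies across finer and finer scales. What we exploit is that a controlled cycle tolerates small perturbations, so it can be transported along maps that are not morphisms of the category.

\subsection{Generators for the Kasparov category}

We say that a family $\mathcal G$ \emph{generates} a triangulated category if every non-zero object receives a non-zero morphism, of some degree, from a member of $\mathcal G$. This is implied by the other common meaning of the word, that no proper localizing subcategory contains $\mathcal G$.

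The category $KK$ has only countable direct sums. For this reason Brown representability and tensor triangular geometry, in the forms developed for it by Meyer and Nest \cite{MN} and by Dell'Ambrogio \cite{DA}, require a \emph{countable} family of compact generators. They have been applied to bootstrap subcategories, where such a family exists by definition. Our first theorem shows that the whole category has no such family, even if compactness is dropped.

\begin{theorem}\label{main kk}
For every separable $C^*$-algebra $B$ there is a separable $C^*$-algebra $N$ such that
$$
KK_*(B,N)=0\quad\text{and}\quad KK(N,N)\neq 0.
$$
\end{theorem}

Skandalis's examples \cite{Sk88,Sk91} give this for $B=\C$, and more generally for any $B$ such that $KK(B,-)$ is half-exact, such as nuclear $B$. We know of no earlier result that applies to arbitrary $B$.

\begin{corollary}\label{cor kk}
\begin{enumerate}[(i)]
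\item Let $G$ be a countable group, possibly trivial. No countable family of objects generates $KK^G$. In particular, $KK^G$ is not compactly generated in the sense of \cite{DA}.
\item There is no equivalence of categories between $KK$ and $E$.
\end{enumerate}
\end{corollary}

Part (ii) strengthens the theorem of Skandalis \cite{Sk91} that the canonical functor $KK\to E$ is not an equivalence.

\subsection{Compact objects in $E$-theory}

Bunke and Duenzinger \cite{BD} proved that for every countable group $G$ the stable $\infty$-category underlying $E^G$ is compactly assembled, so that its presentable version is dualizable; see also \cite{MuN}. Dualizability is a weakening of compact generation. They observe that the compact objects $C_0(G/H)$, with $H$ finite, need not generate. They also state that they do not expect $E^G$ to be compactly generated at all \cite[Section 1.2]{BD}.

The difficulty in proving this is that no description of the compact objects is available. Our second theorem gets around it for the following class of groups.

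\begin{definition}\label{bke}
A \emph{bounded Kazhdan extension} of a countable group $H$ is a central extension
$$
1\to \Z\to\Lambda\to H\to 1
$$
that can be defined by a bounded cocycle $\omega:H\times H\to\Z$, and in which $\Lambda$ has property (T).
\end{definition}

Such extensions exist for $Sp_{2n}(\Z)$ with $n\geq 2$, and for all hyperbolic groups with property (T) and non-zero second Betti number (Examples \ref{examples}).

\begin{theorem}\label{main e}
Let $G$ be a countable group with a subgroup $H$ that has a bounded Kazhdan extension. Then there is a separable type I $G$-$C^*$-algebra $N$ that is non-zero in $E^G$, and such that
$$
E^G_*(P,N)=0\quad\text{for every compact object } P.
$$
Hence $E^G$ is not compactly generated.

If $G=H$, then moreover $E^G_1(\C,N)\neq0$. In this case the tensor unit lies outside the localizing subcategory generated by the compact objects.
\end{theorem}

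For instance, $E^G$ is dualizable but not compactly generated when $G=SL_n(\Z)$ with $n\geq4$.

Bunke and Duenzinger also show that $KK$ is not rigid, and leave open the same question for $E$ \cite[Section 1.3]{BD}. This has a short answer that needs no controlled methods, and we give it in an appendix.

\begin{theorem}\label{main rigid}
$E$-theory, equipped with the maximal tensor product, is not rigid.
\end{theorem}

Two cases of the generation problem are not settled here. We do not know whether non-equivariant $E$-theory is compactly generated. Nor do we know whether $KK$ is generated by an uncountable family of compact objects.

\subsection{The ideas behind the proofs}

For Theorem \ref{main kk}, the algebra $N$ measures the failure of an extension to give an exact triangle in $KK$. If enough completely positive maps out of $B$ lift through the extension, then every controlled cycle for $(B,N)$ can be perturbed so that it factors through a contractible algebra. Joining the resulting homotopies gives $KK_*(B,N)=0$.

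We find the extension among the quotients of the $C^*$-algebra of a Kazhdan group with infinite centre. There are uncountably many central characters, while a separable algebra $B$ poses only countably many approximate lifting problems. So some convergent sequence of characters solves all of these problems. A Kazhdan projection then shows that $N$ is not zero.

Several of these ingredients have precedents. Kazhdan projections were used to detect non-exactness in \cite{Sk91,HLS}. Ioana, Spaas and Wiersma \cite{ISW} used convergent sequences of cocycles on Kazhdan groups to obstruct completely positive lifts. Playing separability against property (T) is familiar from work of Junge and Pisier \cite{JP} and of Ozawa \cite{Oz}. The functor that detects $N$ is suggested by Pisier's tensorial characterization of the lifting property \cite{Pi}.

For Theorem \ref{main e}, we show that the $E$-theory of a compact object $P$ is carried by controlled cycles at one fixed scale. This step rests on Blackadar's shape theory \cite{Bl}, made equivariant in \cite{BD}. We then take $N$ to be a cone $C_0((0,1],B)$ in which the action on the fibre varies continuously in norm. A short translation of the interval is uniformly almost equivariant, so it acts on controlled cycles. The error it introduces can be removed because $P$ is compact. After finitely many translations, every cycle has left the interval.

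This argument is modelled on the scarcity of compact sheaves on a non-compact manifold \cite{Ne}. The required actions come from bounded cocycles, whose connection with uniformly approximate representations goes back to Kazhdan \cite{Ka}; see also \cite{BOT}.

\subsection{Conventions}

Groups are countable and discrete, apart from the Lie groups in Examples \ref{examples}. Group $C^*$-algebras and crossed products are the maximal ones. An undecorated $\otimes$ between $C^*$-algebras is the minimal tensor product, and `ccp' means contractive and completely positive. We often write $\phi$ for $\phi\otimes\mathrm{id}$.

We put $SA=C_0((0,1),A)$. For a $G$-algebra $A$ we put
$$
\widehat A=SA\otimes\K(\ell^2(G)\otimes\ell^2),
$$
which is $SA\otimes\K$ when no group is present. The mapping cone of a $*$-homomorphism $\phi:A\to A'$ is
$$
\Cone(\phi)=\{(a,f)\in A\oplus C_0([0,1),A')\mid f(0)=\phi(a)\}.
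$$

If $\Lambda$ has property (T), its \emph{Kazhdan projection} is the projection $p\in C^*(\Lambda)$ whose image in each unitary representation is the projection onto the invariant vectors. It satisfies $\gamma p=p$ for all $\gamma\in\Lambda$.

\subsection{Plan of the paper}

Sections \ref{kk sec} to \ref{choice sec} concern $KK$-theory. Section \ref{kk sec} attaches an algebra $N$ to an extension, and gives a criterion for $KK(B,N)$ to vanish. Section \ref{kaz sec} constructs a family of extensions for which $N$ is non-zero. Section \ref{choice sec} selects a member of the family that suits a given $B$, and proves Theorem \ref{main kk} and Corollary \ref{cor kk}.

Sections \ref{e sec} and \ref{bdd sec} can be read independently of these. The first proves a vanishing theorem for compact objects of $E^G$, and the second deduces Theorem \ref{main e}. Appendix \ref{app} proves Theorem \ref{main rigid}.

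\section{Controlled cycles for $KK$-theory}\label{kk sec}

All $C^*$-algebras in this section are separable. We aim for Proposition \ref{kk vanish}, which turns a lifting property into the vanishing of a $KK$-group.

A \emph{ccp asymptotic morphism} from $A$ to $C$ is a point-norm continuous path $(\phi_t)_{t\geq1}$ of ccp maps $A\to C$ such that $\phi_t(ab)-\phi_t(a)\phi_t(b)\to0$ for all $a,b\in A$. A homotopy is a ccp asymptotic morphism into $C([0,1],C)$. Write $[[A,C]]_{cp}$ for the set of homotopy classes. Houghton-Larsen and Thomsen \cite{HT} proved that
\begin{equation}\label{ht}
KK(B,C)\cong[[\widehat B,\widehat C]]_{cp}.
\end{equation}
We define controlled cycles in this picture\footnote{The cycles of \cite{WY} are approximate projections that almost commute with an absorbing representation. Working with ccp maps saves us from having to compare absorbing representations over different coefficient algebras.}.

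\begin{definition}
For a finite set $X\subseteq A$ and $\epsilon>0$, let $\ZZ_\epsilon(X,C)$ be the set of ccp maps $\phi:A\to C$ such that
$$
\|\phi(ab)-\phi(a)\phi(b)\|<\epsilon\quad\text{for all } a,b\in X.
$$
We give it the point-norm topology.
\end{definition}

This is an open subset of the convex set of all ccp maps, and it contains zero. A loop in $\ZZ_\epsilon(X,C)$ is the same thing as an element of $\ZZ_\epsilon(X,C(\T)\otimes C)$.

The next lemma is the vanishing case of the Milnor sequence of \cite{WY}, transferred to our picture. The decomposition of a homotopy into squares follows \cite[Section 7]{WY}.

\begin{lemma}\label{string}
Suppose that for all $X$ and $\epsilon$, every loop in $\ZZ_\epsilon(X,C)$ is freely homotopic to the constant loop at zero. Then $[[A,C]]_{cp}$ has one element.
\end{lemma}

\begin{proof}
The hypothesis implies that each $\ZZ_\epsilon(X,C)$ is path connected and simply connected. Choose finite sets $X_1\subseteq X_2\subseteq\cdots$ with dense union in $A$. Put $\ZZ^n=\ZZ_{1/n}(X_n,C)$ for $n\geq1$, and let $\ZZ^0$ be the set of all ccp maps. Then $\ZZ^{n+1}\subseteq\ZZ^n$.

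Let $(\phi_t)$ be a ccp asymptotic morphism. Choose $1=t_0<t_1<\cdots$ tending to infinity such that $\phi_t\in\ZZ^n$ for $t\geq t_n$. Put $\Phi_{t,0}=\phi_t$ and $\Phi_{t,1}=0$. For each $n$, let $(\Phi_{t_n,s})_{s\in[0,1]}$ be a path in $\ZZ^n$ from $\phi_{t_n}$ to $0$.

On the boundary of $[t_n,t_{n+1}]\times[0,1]$ we now have a loop in $\ZZ^n$. Extend it over the square, within $\ZZ^n$. The resulting map $\Phi$ is continuous on $[1,\infty)\times[0,1]$, and $\Phi_{t,s}\in\ZZ^n$ whenever $t\geq t_n$. So $\Phi$ is a homotopy from $(\phi_t)$ to zero.
\end{proof}

For the rest of the section, fix an extension
\begin{equation}\label{ext}
0\to J\to D\xrightarrow{\,q\,}C\to0.
\end{equation}
Assume that $J$ has an approximate unit $(u_m)_{m\geq1}$ of projections that are central in $D$.

\begin{definition}\label{defect}
The \emph{defect algebra} of \eqref{ext} is $N=\Cone(\iota)$, where $\iota:J\to\Cone(q)$ is given by $j\mapsto(j,0)$.
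\end{definition}

Let $U=(0,1)\times[0,1)$, and extend functions in $C_0(U)$ by zero to $\{0\}\times[0,1)$. Unwinding the definition gives
$$
N=\{(f,g)\in C_0([0,1),D)\oplus C_0(U,C)\mid q(f(t))=g(t,0)\text{ for all }t\in[0,1)\}.
$$
We record three features of this algebra.
\begin{enumerate}[(a)]
\item The map $\rho:N\to C_0(U,C)$, $(f,g)\mapsto g$, has kernel $C_0([0,1),J)$.
\item The $*$-homomorphism $\mu:C_0(U,D)\to N$, $k\mapsto(k(\cdot,0),q\circ k)$, satisfies $\rho\mu=q$.
\item The formula $u_m(f,g)=(u_mf,0)$ makes $u_m$ a central projection in the multiplier algebra of $N$. We have $u_mN=C_0([0,1),u_mD)$ and $\mu(u_mk)=u_m\mu(k)$.
\end{enumerate}
Finally, define nuclear $C^*$-algebras
\begin{equation}\label{wy}
W=C(\T)\otimes C_0(0,1)\otimes\K\quad\text{and}\quad Y=C_0(U)\otimes W.
\end{equation}

\begin{proposition}\label{kk vanish}
Suppose that every ccp map $\widehat B\to C\otimes Y$ lifts to a ccp map $\widehat B\to D\otimes Y$. Then $KK(B,N)=0$.
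\end{proposition}

\begin{proof}
Put $A=\widehat B$. By \eqref{ht} and Lemma \ref{string}, it suffices to connect any $\phi\in\ZZ_\epsilon(X,N\otimes W)$ to zero by a path in that space.

The map $\rho\phi$ takes values in $C_0(U,C)\otimes W=C\otimes Y$. Let $\chi:A\to C_0(U,D)\otimes W$ be a ccp lift of it. Consider the contractible algebra
$$
N_m=u_mN\oplus C_0(U,D).
$$
There is a $*$-homomorphism $\mu_m:N_m\to N$ given by $\mu_m(x,k)=x+(1-u_m)\mu(k)$. There is also a ccp map
$$
\psi_m=\big(u_m\phi,\,(1-u_m)\chi\big):A\to N_m\otimes W.
$$

We claim that $\psi_m\in\ZZ_\epsilon(X,N_m\otimes W)$ for large $m$. The first component is $\phi$ followed by a $*$-homomorphism, so it satisfies the required inequalities. For the second component and $a,b\in X$, we have
$$
\lim_{m\to\infty}\big\|(1-u_m)\big(\chi(ab)-\chi(a)\chi(b)\big)\big\|
=\big\|\rho\big(\phi(ab)-\phi(a)\phi(b)\big)\big\|<\epsilon,
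$$
because $(u_m)$ is an approximate unit for $J$. This proves the claim. Composing $\psi_m$ with a contraction of $N_m$, and then with $\mu_m$, connects $\mu_m\psi_m$ to zero in $\ZZ_\epsilon(X,N\otimes W)$.

By (a) and (b), the map $\phi-\mu\chi$ takes values in $C_0([0,1),J)\otimes W$. Hence
$$
\phi-\mu_m\psi_m=(1-u_m)(\phi-\mu\chi)\to0
$$
in the point-norm topology. For large $m$, the line segment from $\phi$ to $\mu_m\psi_m$ therefore lies in the open set $\ZZ_\epsilon(X,N\otimes W)$. Joining the two paths finishes the proof.
\end{proof}

\section{Central characters of a Kazhdan group}\label{kaz sec}

In this section we attach an extension to each convergent sequence of distinct points of the circle, and show that its defect algebra is non-zero in $KK$.

Let $\Lambda$ be the group of integer $5\times5$ matrices with block form
$$
\begin{pmatrix}1&x&c\\0&g&y\\0&0&1\end{pmatrix},\qquad g\in SL_3(\Z).
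$$
Let $z$ be the central element with $g=1$, $x=y=0$ and $c=1$. The following facts are well known.

\begin{lemma}\label{group}
The group $\Lambda$ has property (T). For each root of unity $\zeta$, it has a finite-dimensional irreducible unitary representation in which $z$ acts as $\zeta$.
\end{lemma}

\begin{proof}
The subgroups $\Lambda_1=\{y=0,\,c=0\}$ and $\Lambda_2=\{x=0,\,c=0\}$ are isomorphic to $\Z^3\rtimes SL_3(\Z)$, which has property (T) \cite[Sections 1.4 and 1.7]{BHV}. Each power of $z$ is the commutator of an element of $\Lambda_1$ with an element of $\Lambda_2$. So each element of $\Lambda$ is a product of six elements of $\Lambda_1\cup\Lambda_2$.

A unitary representation of $\Lambda$ with almost invariant vectors has a unit vector $\xi$ that is within $1/20$ of a $\Lambda_i$-invariant vector for both $i=1,2$. Every element of $\Lambda$ moves $\xi$ by at most $12/20$. The vector of least norm in the closed convex hull of $\Lambda\xi$ is then invariant and non-zero.

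If $\zeta$ has order $m$, reduce the matrices modulo $m$. The image of $z$ is central of order $m$ in the resulting finite group. Take any irreducible constituent of the $\zeta$-eigenspace of $z$ in the regular representation of that group.
\end{proof}

Write $R=C^*(\Lambda)$. For $\theta\in\T$, let $q_\theta:R\to R_\theta$ be the quotient by the ideal generated by $z-\theta$. Let $e\in R\omax R$ be the image of the Kazhdan projection under $\gamma\mapsto\gamma\otimes\gamma$. For $\theta,\eta\in\T$ put
$$
e_{\theta,\eta}=(q_\theta\otimes q_{\bar\eta})(e)\in R_\theta\omax R_{\bar\eta}.
$$

\begin{lemma}\label{orth}
If $\theta\neq\eta$, then $e_{\theta,\eta}=0$. On the other hand, $e_{\theta,\theta}$ has non-zero class in $K_0(R_\theta\omax R_{\bar\theta})$.
\end{lemma}

\begin{proof}
From $(z\otimes z)e=e$ we get $\theta\bar\eta\,e_{\theta,\eta}=e_{\theta,\eta}$. This gives the first statement.

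For the second, choose roots of unity $\zeta_k\to\theta$, and let $(\pi_k,H_k)$ be corresponding representations from Lemma \ref{group}. Put
$$
M=\prod_k\mathcal B(H_k\otimes\overline{H_k})\Big/\bigoplus_k\mathcal B(H_k\otimes\overline{H_k}).
$$
The sequences $(\pi_k\otimes1)$ and $(1\otimes\overline{\pi_k})$ define commuting $*$-homomorphisms $R\to M$, which send $z$ to $\theta$ and to $\bar\theta$ respectively. Together they give a $*$-homomorphism $R_\theta\omax R_{\bar\theta}\to M$.

By Schur's lemma, the image of $e_{\theta,\theta}$ is represented by a sequence of rank one projections. The rank homomorphism $K_0(M)\to\prod\Z/\bigoplus\Z$ sends its class to $(1,1,\dots)\neq0$.
\end{proof}

Now let $\theta,\theta_1,\theta_2,\dots$ be pairwise distinct points of $\T$ with $\theta_n\to\theta$. Let $D$ be the image of $R$ in $\big(\prod_nR_{\theta_n}\big)\oplus R_\theta$, and let $q:D\to R_\theta$ be the last coordinate. Put $J=\bigoplus_nR_{\theta_n}$.

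For each $n$ there is $f\in C(\T)$ that equals one at $\theta_n$, and vanishes at $\theta$ and at all the other $\theta_k$. Multiplying by $f(z)$ shows that $J\subseteq D$. Also $\|q_{\theta_n}((z-\theta)r)\|\to0$ for all $r\in R$, so $\ker q=J$. We thus have an extension
\begin{equation}\label{theta ext}
0\to J\to D\xrightarrow{\,q\,}R_\theta\to0.
\end{equation}
The units $u_m$ of the ideals $J_m=\bigoplus_{n\leq m}R_{\theta_n}$ are central in $D$ and form an approximate unit for $J$. So this extension is of the kind considered in Section \ref{kk sec}.

\begin{proposition}\label{nonzero}
The defect algebra $N$ of \eqref{theta ext} satisfies $KK(N,N)\neq0$.
\end{proposition}

\begin{proof}
For a separable $C^*$-algebra $A$, let $T(A)$ be the closure of the image of the algebraic tensor product $A\odot R$ in
$$
\prod_n\big(A\omax R_{\bar\theta_n}\big).
$$
Maximal tensor products are functorial for ccp maps, so $T$ is too. If $L$ is nuclear then $T(A\otimes L)=T(A)\otimes L$, since both sides carry the norm inherited from $\prod_n(A\omax R_{\bar\theta_n})\otimes L$.

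We check that $T$ is exact on an extension $0\to I\to A\xrightarrow{\pi}A/I\to0$ with a ccp section $s$. The map $T(I)\to T(A)$ is injective, because maximal tensor products preserve inclusions of ideals. The map $T(\pi)$ is surjective, because it is a $*$-homomorphism with dense range. Finally, the bounded map $\mathrm{id}-T(s\pi)$ takes $A\odot R$ into $I\odot R$ and fixes $\ker T(\pi)$. Hence $\ker T(\pi)=T(I)$.

It follows that $h_*=K_*\circ T$ is homotopy invariant and stable, and has six-term exact sequences for semisplit extensions. In particular it has exact sequences for mapping cones. By Higson's theorem \cite{Hi} that homotopy invariant, stable, split exact functors factor through $KK$, it suffices to show that $h_*(N)\neq0$.

Suppose that $h_*(N)=0$. Then $\iota_*:h_0(J)\to h_0(\Cone(q))$ is an isomorphism. The mapping cone sequence for $q$ now shows that
$$
h_0(J)\to h_0(D)\to h_0(R_\theta)
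$$
is exact.

Let $\tilde e\in T(D)$ be the image of $e$. Its image in $T(R_\theta)$ is $(e_{\theta,\theta_n})_n$, which is zero by Lemma \ref{orth}. So $[\tilde e]$ comes from $K_0(T(J))$. As $\bigcup_mT(J_m)$ is dense in $T(J)$, it comes from $K_0(T(J_m))$ for some $m$.

For $n>m$, the composition
$$
T(D)\to D\omax R_{\bar\theta_n}\to R_{\theta_n}\omax R_{\bar\theta_n}
$$
vanishes on $T(J_m)$ and sends $\tilde e$ to $e_{\theta_n,\theta_n}$. Hence $[e_{\theta_n,\theta_n}]=0$, which contradicts Lemma \ref{orth}.
\end{proof}

\section{Choosing the extension}\label{choice sec}

We keep the notation of Section \ref{kaz sec}. It remains to choose the points $\theta_n$ and $\theta$ so that Proposition \ref{kk vanish} applies to a given algebra.

\begin{lemma}\label{condense}
Let $A$ and $Y$ be separable $C^*$-algebras, with $Y$ nuclear. There are pairwise distinct points $\theta,\theta_1,\theta_2,\dots$ of $\T$, with $\theta_n\to\theta$, such that for the extension \eqref{theta ext} every ccp map $A\to R_\theta\otimes Y$ lifts to a ccp map $A\to D\otimes Y$.
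\end{lemma}

\begin{proof}
Fix a dense sequence $(a_i)$ in $A$ and a countable dense subset of $R\otimes Y$. Let $\mathcal T$ be the countable set of non-empty finite tuples from that subset. We call its elements \emph{tests}. A point $\eta\in\T$ \emph{passes} the test $(y_1,\dots,y_k)$ if there is a ccp map $\phi:A\to R_\eta\otimes Y$ such that
$$
\|\phi(a_i)-q_\eta(y_i)\|<1/k\quad\text{for all } i\leq k.
$$
Let $\tau(\eta)\in\{0,1\}^{\mathcal T}$ record which tests $\eta$ passes.

The set $\{(\eta,\tau(\eta))\mid\eta\in\T\}$ is an uncountable subspace of the compact metrizable space $\T\times\{0,1\}^{\mathcal T}$. So it has a non-isolated point $(\theta,\tau(\theta))$. This gives distinct points $\theta_n\neq\theta$ converging to $\theta$, such that any test passed by $\theta$ is passed by all but finitely many $\theta_n$.

Let $\psi:A\to R_\theta\otimes Y$ be ccp. Choose $b_i\in R\otimes Y$ with $q_\theta(b_i)=\psi(a_i)$. For each $k$, choose a test $(y^k_1,\dots,y^k_k)$ with $\|y_i^k-b_i\|<1/k$ for $i\leq k$. The map $\psi$ shows that $\theta$ passes it. Hence there are $n_1<n_2<\cdots$ such that $\theta_n$ passes the $k$th of these tests for all $n\geq n_k$.

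For $n_k\leq n<n_{k+1}$, let $\psi_n:A\to R_{\theta_n}\otimes Y$ be a ccp map witnessing this. Put $\psi_n=0$ for $n<n_1$. Then
\begin{equation}\label{close}
\|\psi_n(a_i)-q_{\theta_n}(b_i)\|<2/k\quad\text{for } i\leq k\text{ and } n_k\leq n<n_{k+1}.
\end{equation}

Regard $D\otimes Y$ as a $C^*$-subalgebra of $\prod_n(R_{\theta_n}\otimes Y)\oplus(R_\theta\otimes Y)$. Define a ccp map into the latter algebra by $\chi(a)=((\psi_n(a))_n,\psi(a))$. By \eqref{close}, $\chi(a_i)$ differs from the image of $b_i$ by an element of $J\otimes Y$, so it lies in $D\otimes Y$. By density, $\chi(A)\subseteq D\otimes Y$. Thus $\chi$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main kk}]
Put $B'=B\oplus SB$. Apply Lemma \ref{condense} with $A=\widehat{B'}$ and with $Y$ as in \eqref{wy}. Let $N$ be the defect algebra of the resulting extension. Proposition \ref{kk vanish} gives $KK(B',N)=0$, which says that $KK_*(B,N)=0$. Proposition \ref{nonzero} gives $KK(N,N)\neq0$.
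\end{proof}

\begin{proof}[Proof of Corollary \ref{cor kk}]
For (i), let $(B_i)$ be a countable family of separable $G$-algebras. Apply Theorem \ref{main kk} to $B=\bigoplus_iB_i\rtimes G$, and give $N$ the trivial action. By the dual Green--Julg theorem,
$$
KK^G_*(B_i,N)\cong KK_*(B_i\rtimes G,N).
$$
The right hand side is a direct summand of $KK_*(B,N)=0$. The object $N$ is non-zero in $KK^G$, since it is non-zero after forgetting the action.

For (ii), it suffices to show that $E$ does have a countable generating family; we may then close this family under suspension. Let $\mathcal G$ consist of the universal $C^*$-algebras generated by finitely many contractions subject to finitely many relations $\|w\|\leq r$. Here $w$ is a $*$-polynomial over $\Q[i]$ with no constant term, and $r>0$ is rational.

Every separable $C^*$-algebra $N$ is the inductive limit of a sequence from $\mathcal G$, as in \cite{Bl}: one chooses a dense sequence in its unit ball and lists the relations of this form that the sequence satisfies. If $E_*(B,N)=0$ for all $B\in\mathcal G$, then the $\lim^1$ sequence for an inductive limit in the first variable \cite[Chapter 7]{GHT} gives $E(N,N)=0$.
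\end{proof}

\section{Controlled cycles for equivariant $E$-theory}\label{e sec}

In this section $G$ is any countable group, and the objects of $E^G$ are separable $G$-algebras. We show that compact objects cannot distinguish between actions that are joined by a norm continuous path.

We use the following facts from \cite{GHT}.
\begin{enumerate}[(E1)]
\item An equivariant asymptotic morphism from $A$ to $C$, meaning an equivariant $*$-homomorphism $A\to C_b([1,\infty),C)/C_0([1,\infty),C)$, has a class in $E^G(A,C)$. This class is homotopy invariant and compatible with composition. Every element of $E^G(\widehat A,\widehat C)$ is such a class.
\item Bott periodicity holds, and every equivariant extension gives six-term exact sequences. In $E^G$ we have $\K(\ell^2(G))\cong\C$ and $\widehat A\cong SA$.
\item The maximal tensor product is a bifunctor on $E^G$. Restriction to a subgroup and the maximal crossed product define functors on $E^G$.
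\end{enumerate}

\begin{definition}
An object $P$ is \emph{compact} if $E^G(P,-)$ commutes with inductive limits of sequences of separable $G$-algebras.
\end{definition}

Such limits are colimits in the $\infty$-category of Bunke and Duenzinger \cite{BD}. So every object that is compact in their sense is compact in ours. By (E2), if $P$ is compact then so are $SP$ and $\widehat P$.

Fix a compact object $P$, and put $Q=\widehat P$. Let $F$ be the universal $C^*$-algebra generated by contractions $v_{g,i}$ for $g\in G$ and $i\in\N$, with $G$ acting by left translation on the first index. An equivariant $*$-homomorphism $F\to C$ is determined by the images of the elements $v_{1,i}$, and these may be arbitrary contractions. Choose an equivariant surjection $\pi:F\to Q$.

\begin{definition}
For a finite set $X\subseteq\ker\pi$ and $\epsilon>0$, let $\ZZ^G_\epsilon(X,C)$ be the set of equivariant $*$-homomorphisms $\phi:F\to C$ with $\|\phi(x)\|\leq\epsilon$ for all $x\in X$.
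\end{definition}

The next result says that one scale suffices for a compact object. Its second part is what will allow us to repair a cycle after perturbing it.

\begin{proposition}\label{one scale}
There are $X$ and $\epsilon$, and maps
$$
c:\ZZ^G_\epsilon(X,C)\to E^G(Q,C)
$$
defined for all $C$, with the following properties.
\begin{enumerate}[(i)]
\item If $f:C\to C'$ is an equivariant $*$-homomorphism, then $c(f\phi)=f_*c(\phi)$.
\item Each element of $E^G(Q,\widehat C)$ equals $c(\phi)$ for some $\phi\in\ZZ^G_{\epsilon/2}(X,\widehat C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_{X,\epsilon}$ be the quotient of $F$ by the invariant ideal generated by the elements $(|x|-\epsilon)_+$ for $x\in X$. Then $\ZZ^G_\epsilon(X,C)$ is the set of equivariant $*$-homomorphisms $Q_{X,\epsilon}\to C$.

If $(X_n)$ is an increasing sequence of finite sets with dense union in $\ker\pi$, then $Q$ is the inductive limit of the algebras $Q_{X_n,1/n}$. As $Q$ is compact, its identity morphism lifts to some stage. Thus there are $X$, $\epsilon$ and $\sigma\in E^G(Q,Q_{X,\epsilon})$ with $[\pi']\circ\sigma=1_Q$, where $\pi':Q_{X,\epsilon}\to Q$ is the quotient map. Define $c(\phi)=[\phi]\circ\sigma$. Property (i) is clear.

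For (ii), use (E1) to represent the given element by an equivariant asymptotic morphism $\psi$. Lift each $\psi\pi(v_{1,i})$ to a contraction in $C_b([1,\infty),\widehat C)$. This gives a continuous path of equivariant $*$-homomorphisms $\phi_t:F\to\widehat C$ that represents $\psi\pi$.

For $x\in X$ we have $\phi_t(x)\to0$. So there is $t_0$ such that $\phi_t\in\ZZ^G_{\epsilon/2}(X,\widehat C)$ for all $t\geq t_0$. The maps $\phi_{t_0+r(t-t_0)}$, for $r\in[0,1]$ and $t\geq t_0$, form a homotopy of asymptotic morphisms on $Q_{X,\epsilon}$ between $\phi_{t_0}$ and $\psi\pi'$. Hence
$$
c(\phi_{t_0})=[\psi]\circ[\pi']\circ\sigma=[\psi].\qedhere
$$
\end{proof}

Let $(C,\gamma)$ and $(C',\gamma')$ be $G$-algebras, and let $h:C\to C'$ be a $*$-homomorphism that need not be equivariant. For an equivariant $\phi:F\to C$, write $h_\sharp\phi:F\to C'$ for the equivariant $*$-homomorphism that sends $v_{1,i}$ to $h\phi(v_{1,i})$.

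\begin{lemma}\label{transport}
Given $X$ and $\epsilon$, there are a finite set $\Sigma\subseteq G$ and $\delta>0$ with the following property. If $h:C\to C'$ satisfies $\|h\gamma_g-\gamma'_gh\|\leq\delta$ for all $g\in\Sigma$, then
$$
h_\sharp\big(\ZZ^G_{\epsilon/2}(X,C)\big)\subseteq\ZZ^G_\epsilon(X,C').
$$
\end{lemma}

\begin{proof}
Approximate each $x\in X$ within $\epsilon/8$ by a $*$-polynomial in the generators. Let $\Sigma$ consist of the group elements that occur in these polynomials. Choose $\delta$ so that, for contractive arguments, changing each argument by at most $\delta$ changes each polynomial by at most $\epsilon/4$.

The $*$-homomorphisms $h\phi$ and $h_\sharp\phi$ send $v_{g,i}$ to $h\gamma_g\phi(v_{1,i})$ and $\gamma'_gh\phi(v_{1,i})$ respectively. For $g\in\Sigma$ these differ by at most $\delta$. So for $x\in X$,
$$
\|h_\sharp\phi(x)\|\leq\|h\phi(x)\|+\epsilon/2\leq\epsilon.\qedhere
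$$
\end{proof}

\begin{definition}
A \emph{uniform path of actions} on a separable $C^*$-algebra $B$ is a family $(\beta^t)_{t\in[0,1]}$ of actions of $G$ such that, for each $g$, the map $t\mapsto\beta^t_g$ is continuous in the completely bounded norm. Its \emph{twisted cone} is $C_0((0,1],B)$ with the action
$$
(\beta_gf)(t)=\beta^t_g(f(t)).
$$
\end{definition}

We can now prove the vanishing theorem.

\begin{theorem}\label{cone}
If $N$ is the twisted cone of a uniform path of actions and $P$ is compact, then $E^G_*(P,N)=0$.
\end{theorem}

\begin{proof}
Take $X$, $\epsilon$ and $c$ from Proposition \ref{one scale}, and then $\Sigma$ and $\delta$ from Lemma \ref{transport}. Choose an integer $k$ such that
\begin{equation}\label{mesh}
\|\beta^t_g-\beta^{t'}_g\|_{cb}\leq\delta\quad\text{whenever } g\in\Sigma\text{ and }|t-t'|\leq1/k.
\end{equation}
For $0\leq j\leq k$, let $N_j$ be the invariant ideal of functions in $N$ that vanish on $[0,j/k]$. Thus $N_0=N$ and $N_k=0$. We claim that for each $j<k$ the map
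\begin{equation}\label{step}
E^G(Q,\widehat{N_{j+1}})\to E^G(Q,\widehat{N_j})
\end{equation}
is surjective.

Extend each $f\in N$ by zero to negative arguments. Define a $*$-homomorphism
$$
h:N_j\to C([0,1/k],N_j),\qquad h(f)(r)(t)=f(t-r),
$$
where $G$ acts trivially on the interval $[0,1/k]$. For $t\geq r$, the value of $(h\beta_g-\beta_gh)(f)$ at $(r,t)$ is
$$
(\beta_g^{t-r}-\beta_g^t)(f(t-r)),
$$
and for $t<r$ it is zero. By \eqref{mesh}, $\|h\beta_g-\beta_gh\|_{cb}\leq\delta$ for $g\in\Sigma$. As this bound is in the completely bounded norm, it passes to the amplification
$$
\widehat h:\widehat{N_j}\to C([0,1/k],\widehat{N_j}).
$$

Take an element of $E^G(Q,\widehat{N_j})$, and write it as $c(\phi)$ with $\phi\in\ZZ^G_{\epsilon/2}(X,\widehat{N_j})$. By Lemma \ref{transport}, $\Phi=\widehat h_\sharp\phi$ belongs to $\ZZ^G_\epsilon(X,C([0,1/k],\widehat{N_j}))$.

The equivariant maps $\ev_0\Phi$ and $\phi$ agree on the elements $v_{1,i}$, so they are equal. The equivariant map $\ev_{1/k}\Phi$ sends the elements $v_{1,i}$ into the invariant ideal $\widehat{N_{j+1}}$, so its whole image lies there. By naturality of $c$ and homotopy invariance,
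$$
c(\phi)=(\ev_0)_*c(\Phi)=(\ev_{1/k})_*c(\Phi)=c(\ev_{1/k}\Phi).
$$
The right hand side is in the image of \eqref{step}, which proves the claim.

Applying the claim $k$ times gives $E^G(\widehat P,\widehat N)=0$, and so $E^G(P,N)=0$ by (E2). Replacing $P$ by $SP$ handles the odd degree.
\end{proof}

\section{Bounded cocycles}\label{bdd sec}

In this section we construct a twisted cone that is not zero, and so prove Theorem \ref{main e}. We begin with examples of the hypothesis.

\begin{examples}\label{examples}
\begin{enumerate}[(i)]
\item Let $H=Sp_{2n}(\Z)$ with $n\geq2$, and let $\Lambda$ be its preimage in the universal cover of $Sp_{2n}(\R)$. The cover has property (T) and $\Lambda$ is a lattice in it, so $\Lambda$ has property (T) \cite[Section 1.7]{BHV}. Let $z$ generate the kernel of the covering map. The rotation number is a quasimorphism $\varrho$ on the cover with $\varrho(\gamma z)=\varrho(\gamma)+1$ \cite{BG}. The section on which $\varrho$ takes values in $[0,1)$ therefore has a bounded cocycle.
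\item Let $H$ be hyperbolic with property (T), and take a class in $H^2(H;\Z)$ with non-zero image in $H^2(H;\R)$. It has a bounded representative by \cite{NR}. The corresponding extension has finite abelianization, so it has property (T) by \cite[Theorem 1.7.11]{BHV}.
\end{enumerate}
\end{examples}

From now on, fix a bounded Kazhdan extension $\Lambda\to H$, with kernel generated by $z$. Choose a section $\varsigma:H\to\Lambda$ with $\varsigma(1)=1$ and
$$
\varsigma(g)\varsigma(h)=z^{\omega(g,h)}\varsigma(gh),
$$
where $\omega$ is bounded. The cocycle identity is
\begin{equation}\label{cocycle}
\omega(g,h)+\omega(gh,k)=\omega(h,k)+\omega(g,hk).
\end{equation}

For $t\in\R$ and $g\in H$, define a unitary on $\ell^2(H)$ by
$$
\lambda^t_g\delta_h=e^{i\pi t\omega(g,h)}\delta_{gh}.
$$
By \eqref{cocycle}, the formula $u^t(z^n\varsigma(g))=e^{i\pi tn}\lambda^t_g$ defines a unitary representation $u^t$ of $\Lambda$. Hence $\beta^t_g=\Ad\,\lambda^t_g$ defines an action of $H$ on $B=\K(\ell^2(H))$. Moreover,
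\begin{equation}\label{lip}
\|\beta^t_g-\beta^{t'}_g\|_{cb}\leq2\|\lambda^t_g-\lambda^{t'}_g\|\leq2\pi\|\omega\|_\infty|t-t'|
\quad\text{for all } g\in H.
\end{equation}

Write $B_t$ for the $H$-algebra $(B,\beta^t)$. Write $B^+$ and $B^-$ for $C([0,1],B)$, with the action whose fibre at $t$ is $\beta^{t}$ and $\beta^{-t}$ respectively. The twisted cone $N$ of $(\beta^t)_{t\in[0,1]}$ fits into an extension
\begin{equation}\label{cone ext}
0\to N\to B^+\xrightarrow{\,\ev_0\,}B_0\to0.
\end{equation}
Let $\mathbf k$ be the functor $A\mapsto K_0(A\rtimes H)$ on $E^H$.

\begin{lemma}\label{class}
There is $y\in\mathbf k(B^-)$ with $(\ev_0)_*y\neq0$ and $(\ev_1)_*y=0$.
\end{lemma}

\begin{proof}
Let $V_g$ be the canonical unitary multipliers of $B^-\rtimes H$. For $\gamma\in\Lambda$ with image $g\in H$, let $w(\gamma)$ be the multiplier $t\mapsto u^{-t}(\gamma)$ of $B^-$. It implements the action of $g$. Therefore
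$$
\kappa(\gamma)=w(\gamma)^*V_g
$$
commutes with $B^-$ and with the multipliers of $B^-$. As $w$ and $V$ are representations, it follows that $\kappa$ is a unitary representation of $\Lambda$. Note that $\kappa(z)$ is the scalar function $e^{i\pi t}$.

Let $p\in C^*(\Lambda)$ be the Kazhdan projection, and let $r\in B^-$ be a constant rank one projection. Then $\kappa(p)r$ is a projection in $B^-\rtimes H$. Let $y$ be its class.

At $t=1$ we have $\kappa(z)=-1$. Since $zp=p$, the projection vanishes there, and so $(\ev_1)_*y=0$.

At $t=0$, the covariant pair $(\mathrm{id},\lambda^0)$ integrates to a $*$-homomorphism $B_0\rtimes H\to\K(\ell^2(H))$. Its extension to multipliers sends each $\kappa(\gamma)$ to $1$. So it sends our projection to $r$, which has non-zero class in $K_0(\K(\ell^2(H)))$. Hence $(\ev_0)_*y\neq0$.
\end{proof}

\begin{lemma}\label{untwist}
Let $C=C([0,1],B\otimes B)$, with the action whose fibre at $t$ is $\beta^t\otimes\beta^{-t}$. Then each evaluation $\ev_t:C\to B_t\otimes B_{-t}$ is an equivariant homotopy equivalence.
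\end{lemma}

\begin{proof}
Put $b(h,k)=-\omega(h,h^{-1}k)$. Applying \eqref{cocycle} to the triple $(g,h,h^{-1}k)$ gives
$$
b(gh,gk)-b(h,k)=\omega(g,h)-\omega(g,k).
$$
Let $W_t$ be multiplication by $e^{i\pi tb}$ on $\ell^2(H\times H)$. This is a norm continuous path of unitaries, and the last identity says that
$$
W_t(\lambda^0_g\otimes\lambda^0_g)W_t^*=\lambda^t_g\otimes\lambda^{-t}_g.
$$
Conjugation by $(W_t)$ thus identifies $C[0,1]\otimes B_0\otimes B_0$ with $C$, equivariantly and fibre by fibre.
\end{proof}

\begin{proposition}\label{unit}
We have $E^H_1(\C,N)\neq0$.
\end{proposition}

\begin{proof}
Suppose that this group is zero. By (E2) there is an invertible element of $E^H(\C,B_0)$, and it lifts through \eqref{cone ext}. So there is $x\in E^H(\C,B^+)$ such that, with $x_t=(\ev_t)_*x$, the element $x_0$ is invertible.

Let $\Delta:B^+\otimes B^-\to C$ be restriction to the diagonal of $[0,1]^2$, and put
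$$
f=[\Delta]\circ(x\otimes1_{B^-})\in E^H(B^-,C).
$$
Since $\ev_t\circ\Delta=\ev_t\otimes\ev_t$, we have
\begin{equation}\label{fibre}
[\ev_t]\circ f=(x_t\otimes1_{B_{-t}})\circ[\ev_t].
\end{equation}

Apply $\mathbf k$, and evaluate on the class $y$ from Lemma \ref{class}. For $t=1$, \eqref{fibre} gives $(\ev_1)_*f_*y=0$. By Lemma \ref{untwist}, $f_*y=0$. For $t=0$, \eqref{fibre} now gives
$$
(x_0\otimes1)_*(\ev_0)_*y=0.
$$
As $x_0$ is invertible, $(\ev_0)_*y=0$. This contradicts Lemma \ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main e}]
If $G=H$, the result follows from \eqref{lip}, Theorem \ref{cone} and Proposition \ref{unit}. For the statement about the tensor unit, note that the objects $A$ with $E^G_*(A,N)=0$ form a localizing subcategory.

In general, choose representatives $s(\xi)$ for the cosets $\xi\in G/H$, with $s(H)=1$. Define actions of $G$ on $c_0(G/H,B)$ by
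$$
(\tilde\beta^t_gb)(\xi)=\beta^t_{h}\big(b(g^{-1}\xi)\big),\qquad h=s(\xi)^{-1}g\,s(g^{-1}\xi)\in H.
$$
The bound in \eqref{lip} does not depend on the group element, so this is a uniform path of actions. Its twisted cone $\tilde N$ is type I, and Theorem \ref{cone} gives $E^G_*(P,\tilde N)=0$ for all compact $P$.

As an $H$-algebra, $\tilde N$ has $N$ as a direct summand, supported at the coset $H$. Since $N$ is non-zero in $E^H$, the object $\tilde N$ is non-zero in $E^G$.
\end{proof}

\appendix

\section{Trace class morphisms in $E$-theory}\label{app}

In this appendix there are no group actions, and $C^*$-algebras are separable. We write $A\boxtimes C$ for $A\omax C$, and use the same symbol for the product of morphisms in $E$.

\begin{definition}
A morphism $f\in E(A,A')$ is \emph{trace class} if there are an object $D$ and morphisms $\eta\in E(\C,A'\boxtimes D)$ and $\varepsilon\in E(D\boxtimes A,\C)$ such that
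$$
f=(1_{A'}\boxtimes\varepsilon)\circ(\eta\boxtimes1_A).
$$
\end{definition}

Let $\Gamma$ be an infinite hyperbolic group with property (T), and let $B=C^*_r(\Gamma)$. Then $B$ is exact. By Skandalis \cite[Section 4]{Sk88} (see also \cite[Section 6]{HG}), the quotient map $B\boxtimes B\to B\otimes B$ is not an isomorphism on $K$-theory. The following argument combines this with the principle that lax linear functors over a rigid category are linear \cite[Chapter 1, Section 9]{GR}.

\begin{proposition}\label{trace}
In $E$, the algebra $B$ is not the homotopy colimit of a sequence of trace class morphisms.
\end{proposition}

\begin{proof}
Since $B$ is exact, $\Psi(A)=A\otimes B$ defines a triangulated endofunctor of $E$ that preserves countable sums. There are canonical $*$-homomorphisms
$$
\alpha_{C,A}:C\boxtimes\Psi(A)\to\Psi(C\boxtimes A).
$$
They satisfy $\alpha_{\C,A}=\mathrm{id}$ and
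$$
\alpha_{C\boxtimes C',A}=\alpha_{C,C'\boxtimes A}\circ(1_C\boxtimes\alpha_{C',A}).
$$
They are natural in each variable for $*$-homomorphisms. As $E$ is a localization of the category of separable $C^*$-algebras \cite{BD}, they are natural for all morphisms of $E$. Let $\nu_A=\alpha_{A,\C}:A\boxtimes B\to\Psi(A)$ be the quotient map.

Let $f:A\to A'$ be trace class, and define
$$
\ell=(1_{A'}\boxtimes\Psi(\varepsilon))\circ(1_{A'}\boxtimes\alpha_{D,A})\circ(\eta\boxtimes1_{\Psi(A)})\in E(\Psi(A),A'\boxtimes B).
$$
The properties of $\alpha$ give
\begin{align*}
\nu_{A'}\circ\ell&=\Psi(1\boxtimes\varepsilon)\circ\alpha_{A'\boxtimes D,A}\circ(\eta\boxtimes1)\\
&=\Psi(1\boxtimes\varepsilon)\circ\Psi(\eta\boxtimes1)=\Psi(f),\\
\ell\circ\nu_A&=\big(1\boxtimes(\Psi(\varepsilon)\circ\nu_{D\boxtimes A})\big)\circ(\eta\boxtimes1_A\boxtimes1_B)\\
&=(1\boxtimes\varepsilon\boxtimes1_B)\circ(\eta\boxtimes1_A\boxtimes1_B)=f\boxtimes1_B.
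\end{align*}

So for a sequence $A_1\to A_2\to\cdots$ of trace class morphisms, the maps $\nu$ and $\ell$ intertwine the direct systems $K_*(A_n\boxtimes B)$ and $K_*(A_n\otimes B)$. The functors $K_*(-\boxtimes B)$ and $K_*(-\otimes B)$ are homological and preserve countable sums, so they take homotopy colimits to direct limits. Hence $\nu_A$ is an isomorphism on $K$-theory when $A$ is the homotopy colimit of the sequence. By Skandalis's theorem, this fails for $A=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main rigid}]
Rigidity refers to the presentable category of \cite{BD}, whose $\aleph_1$-compact objects are the separable ones. By the main theorem of \cite{BD}, $B$ is the colimit of a sequence of compact morphisms between separable objects.

In a rigid category every compact morphism is trace class; see \cite{Ra}. There the auxiliary object $D$ may be any object of the presentable category. However, it is an $\aleph_1$-filtered colimit of separable objects, and $\eta$ factors through one of these, so we may take $D$ to be separable. Rigidity would therefore contradict Proposition \ref{trace}.
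\end{proof}

\end{document}
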